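# An Oracle Separating Zero-Error Derandomization from Full Derandomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortnow [For01] compares several hypotheses which say that randomness can be removed from efficient computation. For promise problems, derandomizing one-sided error already derandomizes two-sided error. We study whether zero error suffices. The relevant hypotheses are:

- $\mathsf{prZPP}$: Every promise problem with a zero-error polynomial-time algorithm has a deterministic one.
- $\mathsf{TFZPP}$: Every total NP search problem with a randomized polynomial-time algorithm has a deterministic one.
- $\mathsf{RP}$: $\mathrm P=\mathrm{RP}$.

We construct an oracle relative to which $\mathsf{prZPP}$ and $\mathsf{TFZPP}$ hold, while RP is not contained in deterministic quasi-polynomial time. So no relativizing argument leads from zero-error derandomization to $\mathsf{RP}$, let alone to full derandomization. We also show, without oracles, that $\mathsf{prZPP}$ derandomizes low-degree polynomial identity testing. It therefore implies that $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or that the permanent has no polynomial-size arithmetic circuits.

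## 1 Introduction

The belief that randomness does not help efficient algorithms can be formalized in several ways. Fortnow [For01] compares such formalizations by giving relativizable implications and separating oracles. We consider the following ones.

- $\mathsf{prBPP}$ (resp., $\mathsf{prRP}$, $\mathsf{prZPP}$): All promise problems solvable in probabilistic polynomial time with two-sided (resp., one-sided, zero) error are solvable in deterministic polynomial time.
- $\mathsf{BPP}$ (resp., $\mathsf{RP}$, $\mathsf{ZPP}$): The language class of that name equals P.
- $\mathsf{TFZPP}$: All total NP search problems solvable in probabilistic polynomial time are solvable in deterministic polynomial time.
- $\mathsf{PIT}$: One can decide in deterministic polynomial time whether a low-degree polynomial over a finite field, given by a circuit, is zero (see Theorem 4.1 for the precise form).

Figure 1 shows how they are related.

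$$
\begin{array}{ccc}
\mathsf{prBPP}\Leftrightarrow\mathsf{prRP} & \longrightarrow & \mathsf{BPP}\\
\downarrow & & \downarrow\\
\mathsf{prZPP}\wedge\mathsf{TFZPP} & \overset{\text{Cor. 3.2}}{\dashrightarrow} & \mathsf{RP}\\
\downarrow & & \downarrow\\
\mathsf{prZPP} & \longrightarrow & \mathsf{ZPP}\\
\qquad\quad\downarrow{\scriptstyle\text{Thm. 4.1}} & & \\
\mathsf{PIT} & &
\end{array}
$$

*Figure 1: Each solid arrow holds relative to every oracle. The dashed arrow fails relative to the oracle of Section 3.*

The equivalence of $\mathsf{prRP}$ and $\mathsf{prBPP}$ goes back to Buhrman and Fortnow [BF99]. These hypotheses also derandomize search problems [For01, Gol11]. For languages the error types can be separated: there are oracles for $\mathsf{RP}\wedge\neg\mathsf{BPP}$ [BF99, MV96] and for $\mathsf{ZPP}\wedge\neg\mathsf{RP}$ [MV96].

This leaves the question whether $\mathsf{prZPP}$ is equivalent to the other two promise hypotheses. To our knowledge, neither a proof nor a separating oracle has been known. The usual constructions for languages dispose of a machine by making it violate its promise on a single input. For promise problems this achieves nothing, since the machine must still be derandomized on the remaining inputs.

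A related question concerns lower bounds. Impagliazzo, Kabanets, and Wigderson [IKW02] derive $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ from $\mathsf{prBPP}$. Kabanets and Impagliazzo [KI04] derive a Boolean or an arithmetic lower bound from deterministic identity testing, and hence from $\mathsf{RP}$. We know of no earlier result of this kind for $\mathsf{prZPP}$. There are unconditional zero-error simulations of RP [Kab01, Wil16], but they take subexponential time, work only infinitely often, and are heuristic or use advice.

The class TFZPP is studied by Fleming et al. [FGJ+26]. It contains Korten's problem Lossy-Code [Kor22], whose relation to full derandomization is investigated by Li, Pyne, and Tell [LPT24].

**Our Contribution.** We settle the relativized version of the first question by an oracle $O$ with the following properties.

1. $\mathsf{prZPP}$ holds relative to $O$.
2. $\mathsf{TFZPP}$ holds relative to $O$.
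3. Some tally set in $\mathrm{RP}^O$ is not decidable in deterministic quasi-polynomial time with oracle $O$.

Properties 1 and 2 cannot be merged into a statement about search problems with a promise. Finding an accepted input of a circuit that accepts half of its inputs is such a zero-error problem, and solving it gives $\mathsf{prRP}$.

For the second question we prove $\mathsf{prZPP}\Rightarrow\mathsf{PIT}$. Thus $\mathsf{prZPP}$ yields a lower bound of the Kabanets–Impagliazzo type, although it does not relativizably imply $\mathsf{RP}$.

Several ingredients are known. Coding answers into long oracle words goes back to [BGS75]. For search problems we either spoil a machine or encode its outputs from then on, as is done for proof systems in [DG19, Dos19]. Playing small hitting sets against many nearly disjoint certificates is familiar from decision tree arguments such as [BI87]. Section 4 applies the argument that P-selective self-reducible sets are in P [Sel79, BT96] and then follows [KI04]. The main new ingredient is Lemma 3.3, which handles zero-error computations that query the encoded answers of other zero-error computations.

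**Open Questions.** Our results leave the following undecided.

1. Does $\mathsf{prZPP}$ imply $\mathsf{prBPP}$ by a non-relativizing proof?
2. Does $\mathsf{prZPP}$ imply $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ without the arithmetic alternative?
3. Is there an oracle for $\mathsf{prZPP}$ relative to which RP requires exponential time?

## 2 Preliminaries

Let $\Sigma=\{0,1\}$. We identify an oracle with its characteristic function. A probabilistic transducer either outputs a word or *fails*, which we denote by $\bot$.

Fix an enumeration $M_1,M_2,\dots$ of the probabilistic polynomial-time oracle transducers such that $M_i(x)$ stops within
$$t(i,x)=|x|^i+i$$
steps for all oracles and all random choices. Its queries and its output then have length at most $t(i,x)$. Fix also an enumeration $D_1,D_2,\dots$ of the deterministic oracle machines with a clock $2^{(\log n)^{O(1)}}$. The class of sets they decide with oracle $O$ is $\mathrm{QP}^O$.

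A promise problem is a pair $(L_0,L_1)$ of disjoint sets. It is in $\mathrm{prZPP}^O$ if some $M_i^O$, on every $x\in L_b$, outputs $b$ with probability at least $1/2$ and fails otherwise. It is in $\mathrm{prP}^O$ if some deterministic polynomial-time machine with oracle $O$ outputs a bit on every input, and outputs $b$ on $L_b$.

A total $\mathrm{NP}^O$ search problem is in $\mathrm{TFZPP}^O$ if some $M_i^O$, on every input, outputs a solution with probability at least $1/2$. Solutions can be checked, so we may assume that $M_i^O$ fails whenever it does not output a solution.

The next definition describes the finite part of the oracle that is treated in one step of the construction.

**Definition 2.1.** Let $d\ge1$ and $m\ge4d$ be integers. A *$(d,m)$-system* consists of disjoint finite sets $V_0,\dots,V_d$ of variables. The variables in $V_j$ have *level* $j$, and each variable has finitely many values. Moreover:

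1. Each variable is either *Boolean*, with values $0$ and $1$, or a *search variable*. All variables of level $0$ are Boolean.
2. Each variable $u$ of level $j\ge1$ has a randomized decision tree. This is a distribution on deterministic decision trees of depth at most $m$ that read only variables of levels below $j$. Each leaf is labeled with $\bot$ or with a value of $u$.
3. Each search variable has a value *blank* that labels no leaf.

A *literal* is a pair $(x,a)$ of a variable and one of its values. We regard partial assignments as sets of literals, and call them *consistent* if their union is a partial assignment.

A *run of $u$ with output $a\neq\bot$* is the partial assignment read along a path to a leaf labeled $a$, in a tree of positive probability. For an assignment $w$, let $p_w(u)$ be the probability that the tree of $u$ does not fail on $w$.

A variable $u$ of positive level is *$\gamma$-safe* in $w$ if

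- $w$ contains a run of $u$ with output $w(u)$, or
- $p_w(u)\le\gamma$.

This depends only on $w(u)$ and the lower levels. Whatever the lower levels are, $u$ has a $0$-safe value: take the output of a run if there is one, and any value otherwise.

A total assignment $w$ is *valid* if for every $u$ with $p_w(u)\ge1/2$ it contains a run of $u$ with output $w(u)$. In particular, $w$ is valid if all variables of positive level are $1/4$-safe. We call $w$ *empty* if it is $0$ on all of $V_0$, and *dense* if it is $1$ on at least half of $V_0$.

## 3 Oracle Construction

**Theorem 3.1.** There is an oracle $O$ with the following properties:

- $\mathrm{prZPP}^O=\mathrm{prP}^O$.
- Every problem in $\mathrm{TFZPP}^O$ is solvable in deterministic polynomial time with oracle $O$.
- $\mathrm{RP}^O$ contains a tally set that is not in $\mathrm{QP}^O$.

**Corollary 3.2.** None of $\mathsf{RP}$, $\mathsf{BPP}$, $\mathsf{prRP}$, and $\mathsf{prBPP}$ follows from $\mathsf{prZPP}\wedge\mathsf{TFZPP}$ by a relativizable proof.

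**Proof of Theorem 3.1.** For $t=t(i,x)$ and $0\le k\le t+1$, let $c(i,x,k)$ be the word
$$1\,0^i\,1\,0^k\,1\,0^{|x|}\,1\,x,$$
padded with zeros to length $(t+10)^2$. These codewords are pairwise distinct. For fixed $i$ they are computable in polynomial time.

The word $c(i,x,0)$ is the *decision cell* of $(i,x)$ and stores one bit. The words $c(i,x,1),\dots,c(i,x,t+1)$ form the *search cell* of $(i,x)$. It stores a word $y$ of length at most $t$ as the string $y10^{t-|y|}$, and $0^{t+1}$ is its blank value. The *length* of a cell is the length of its codewords. Note that $M_i(x)$ only asks queries shorter than the square root of this length.

The *block* of length $n$ is $B_n=0\Sigma^{n-1}$. Blocks contain no codewords.

**Preview of the construction.**

1. To defeat $D_k$, we run it with an empty block. We then fill most of the block without changing any answer that $D_k$ has seen.
2. A decision cell is correct as soon as one run outputs its content, or runs are rare. Suppose a cell seen by $D_k$ has no run. Either a small part of the oracle excludes all its runs, or there are many well-spread potential runs with a common output. In the second case we store that output and later plant one of these runs at random.
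3. A planted run may read shorter cells, whose contents must then be justified as well. So we plant level by level, starting with the longest cells. Each round damages any given cell only with small probability, and damaged cells are repaired.
4. Search cells have too many values for item 2. However, a search cell without a run lets us spoil the corresponding machine.

The oracle will satisfy the following requirements.

- **V1** For each $n\ge1$, $O$ contains either no word or at least half of the words of $B_n$.
 (Purpose: nonemptiness of blocks is an RP property.)
- **V2** If $M_i^O(x)$ outputs a single bit with probability at least $1/2$, then it outputs $O(c(i,x,0))$ with positive probability.
 (Purpose: zero-error answers can be looked up.)
- **V3** For each $i$, either $M_i^O$ fails with probability greater than $1/2$ on some input, or for all but finitely many $x$ the search cell of $(i,x)$ stores a possible output of $M_i^O(x)$.
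 (Purpose: solutions of total problems can be looked up.)
- **V4** For each $k$ there is an $n$ such that $D_k^O(0^n)$ accepts if and only if $O\cap B_n=\emptyset$.
 (Purpose: $D_k$ does not decide nonemptiness of blocks.)

Each step of the construction uses the following lemma, which we prove afterwards.

**Lemma 3.3.** Consider a $(d,m)$-system with $|V_0|\ge m^{4K^{d^2}}$, where $K=100d$. Let $\mathcal D$ be a deterministic decision tree of depth at most $m$ over its variables. Then at least one of the following holds.

(a) There are a valid assignment $w$, which is empty or dense, and a search variable $u$ with $p_w(u)<1/2$.

(b) There are a valid empty assignment $w_0$ and a valid dense assignment $w_1$ on which $\mathcal D$ follows the same path.

**Oracle construction.** We maintain a number $n_0$ such that $O$ is fixed on all words shorter than $n_0$, and a finite set $I$ of *active* indices. Initially $n_0=0$ and $I=\emptyset$. We treat tasks $k=1,2,\dots$ in turn. Task $k$ adds $k$ to $I$ and then repeats the following step until case (b) occurs.

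Choose a large $n\ge n_0$. Let $m$ be the maximum of $n$ and the time bound of $D_k$ on $0^n$, and let $d$ be least with $m<n^{2^d}$. Then $d\ge1$, $d=O(\log\log n)$, and $K^{d^2}\log m=n^{o(1)}$. So we can choose $n$ such that $m\ge4d$ and $2^{n-1}\ge m^{4K^{d^2}}$.

First fix the lengths $n_0,\dots,n-1$ in increasing order. In each decision cell store a bit that the machine can output, if there is one. In each search cell with an active index store a possible output, if there is one. All other words stay outside $O$.

Next define a $(d,m)$-system. Let $V_0=B_n$. For $j\ge1$, let $V_j$ consist of the decision cells, and the search cells with an active index, whose length $\ell$ satisfies
$$\ell\le m\quad\text{and}\quad n^{2^{j-1}}\le\ell<n^{2^j}.$$
All remaining words with length in $[n,m]$ stay outside $O$.

The tree of a cell of $(i,x)$ simulates $M_i(x)$. A query to a word of a search cell reads that whole variable. For a decision cell, every output other than a single bit counts as failure. The queries made for a cell of level $j$ are shorter than $n^{2^{j-1}}$, so they concern fixed words or variables of lower level. Let $\mathcal D$ simulate $D_k(0^n)$, and apply Lemma 3.3.

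- If (a) holds, extend $O$ according to $w$ and remove the index of the cell $u$ from $I$.
- Otherwise (b) holds. Extend $O$ according to $w_0$ if $D_k$ accepts on the common path, and according to $w_1$ if it rejects.

In both cases set $n_0=m+1$. Every task ends, because case (a) shrinks the finite set $I$.

It remains to prove the lemma and to verify the properties of $O$.

**Proof of Lemma 3.3.** We assume throughout that (a) is false, and prove (b).

*Parameters.* Order the pairs $(j,i)$ with $0\le i<j\le d$ as follows: $(j',i')$ precedes $(j,i)$ if $i'>i$, or if $i'=i$ and $j'<j$. If $(j,i)$ is the $k$-th pair in this order, let
$$s(j,i)=m^{K^k}\qquad\text{and}\qquad z(j,i)=s(j,i)^2.$$
Moreover, for $0\le i\le d$ let
$$z(i,i)=1,\qquad b_i=m\,z(d,i),\qquad \gamma_i=\frac{d-i}{4d}.$$
For fixed $i$, the number $z(j,i)$ increases with $j$. Since $K\ge100$, we have the following for all $i<j$.

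> $(*)$ The numbers $m$ and $b_j$, and all $s(j',i')$ and $z(j',i')$ with $(j',i')$ preceding $(j,i)$, are at most $s(j,i)^{1/25}$.

There are at most $d^2$ pairs, so the hypothesis on $V_0$ gives $|V_0|\ge2(d+1)b_0$.

*Certificates.* We define certificates and witnesses by induction on the level. A literal of level $0$ has one certificate, which consists of that literal. Now let $u\in V_j$ with $j\ge1$.

A *witness* for $u$ with output $a$ is a partial assignment obtained from a run of $u$ with output $a$ by taking the union of one certificate for each of its literals.

A *certificate* for $(u,a)$ is a partial assignment $\kappa$ that consists of $(u,a)$ and, for each $i<j$, at most $z(j,i)$ literals of level $i$. Each of these lower literals must have a certificate contained in $\kappa$. In addition, one of the following must hold.

- **C1** No witness for $u$, with any output, is consistent with $\kappa$.
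- **C2** There is a distribution on witnesses $\tau$ for $u$ with output $a$ such that for all $i<j$ and $x\in V_i$,
$$\Pr\big[x\in\operatorname{dom}\tau\ \text{ and }\ (x,\tau(x))\notin\kappa\big]\le 1/s(j,i).$$

A witness for $u$ has at most $m\,z(j-1,i)$ literals of level $i$. Every literal of a witness or certificate has a certificate contained in that witness or certificate. An assignment to the levels $0,\dots,e$ is *certified* if it contains a certificate for each of its literals.

**Claim 3.4.** Let $w$ be a certified assignment to the levels below $j$, and let $u\in V_j$. Suppose $u$ is Boolean or has a run in $w$. Then there is a value $a$ such that $w\cup\{(u,a)\}$ makes $u$ $0$-safe and contains a certificate for $(u,a)$.

*Proof.* For each variable $x$ of level below $j$, fix a certificate $\kappa_x\subseteq w$ for $(x,w(x))$. We will choose a value $a$ and a set $H$ of lower variables with
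$$|H\cap V_h|\le 2dm\,z(j-1,h)\,s(j,h)\qquad\text{for all }h<j,\tag{1}$$
and put $\kappa=\{(u,a)\}\cup\bigcup_{x\in H}\kappa_x$. By $(*)$ and $2d^2m\le m^3$, the number of literals of level $i$ in $\kappa$ is then at most
$$\sum_{h=i}^{j-1}2dm\,z(j-1,h)\,s(j,h)\,z(h,i)\ \le\ m^3\,s(j,i)^{1+2/25}\ \le\ z(j,i).$$
So it suffices to ensure $0$-safety and one of C1 and C2.

If $w$ contains a run of $u$, let $a$ be its output and $H$ its set of variables. Then $u$ is $0$-safe. Since $\kappa$ contains a witness with output $a$, C2 holds for the distribution concentrated on that witness.

Now suppose $w$ contains no run of $u$. Then $u$ is Boolean and both values are $0$-safe. For a witness $\tau$ let
$$\Delta(\tau)=\{x\in\operatorname{dom}\tau\mid\tau(x)\ne w(x)\}.$$
Write $s_x=s(j,h)$ for $x\in V_h$.

*Case 1: for some $a$ there is a distribution on witnesses with output $a$ such that $\Pr[x\in\Delta(\tau)]\le1/s_x$ for all $x$.* Let
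$$H=\{x\mid\Pr[x\in\operatorname{dom}\tau]>1/s_x\}.$$
The size bound for witnesses gives (1). For $x\notin H$, the inequality in C2 is immediate. For $x\in H$ we have $\kappa(x)=w(x)$, so it is the assumption of this case.

*Case 2: there is no such distribution.* Fix $a\in\{0,1\}$. If no witness has output $a$, let $H_a=\emptyset$. Otherwise the minimax theorem gives a distribution $y$ on the lower variables such that
$$\sum_{x\in\Delta(\tau)}y(x)\,s_x>1\qquad\text{for every witness $\tau$ with output }a.$$
Some level $h$ contributes more than $1/d$ to this sum. Hence some $x\in\Delta(\tau)\cap V_h$ satisfies
$$y(x)>\frac1{dm\,z(j-1,h)\,s(j,h)}.$$
Let $H_a$ be the set of all variables that satisfy this inequality for their own level $h$. Then $H=H_0\cup H_1$ satisfies (1) and meets $\Delta(\tau)$ for every witness $\tau$. Since $\kappa$ agrees with $w$ on $H$, C1 holds for either value of $u$. ∎

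*States.* Let $e\le j$. An assignment to the levels $0,\dots,e$ is *$j$-good* if it has the following properties.

- **G1** It is certified.
- **G2** For $1\le i\le e$, at most $(d+1-j)b_i$ variables of level $i$ are not $\gamma_j$-safe.
- **G3** At most $(d+1-j)b_0$ variables of level $0$ have value $0$.

Such an assignment is also $j'$-good for $e\le j'\le j$.

A *$j$-state* is a total assignment that is $j$-good on the levels $0,\dots,j$ and in which all variables of higher level are $\gamma_j$-safe. As $\gamma_0=1/4$ and $|V_0|\ge2(d+1)b_0$, every $0$-state is valid and dense.

**Claim 3.5.** Let $0\le e<d$, and let $w$ be an $e$-good assignment to the levels $0,\dots,e$. Then every search variable of level $e+1$ has a run in $w$.

**Claim 3.6.** Let $1\le j\le d$, let $w$ be a $j$-state, and let $P$ be a set of at most $m$ variables. Then some $(j-1)$-state agrees with $w$ on $P$.

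We prove the two claims by a joint induction. Claim 3.5 for $e$ uses Claim 3.6 only for $j\le e$, and Claim 3.6 for $j$ uses Claim 3.5 only for $e\le j-2$.

*Proof of Claim 3.5.* Suppose a search variable $u\in V_{e+1}$ has no run in $w$. Give $u$ the value blank, which is $0$-safe. Give all other variables above level $e$ $0$-safe values, in increasing order of level. This yields an $e$-state.

Apply Claim 3.6 for $j=e,\dots,1$ with $P=\{u\}$. We obtain a $0$-state $w'$ in which $u$ is blank. No run outputs blank and $u$ is $1/4$-safe, so $p_{w'}(u)\le1/4$. Since $w'$ is valid and dense, (a) holds, contrary to our assumption. ∎

*Proof of Claim 3.6.* For each $x$ of level at most $j$, fix a certificate $\kappa_x\subseteq w$ for $(x,w(x))$. For $i<j$ write $s_i=s(j,i)$. The smallest of these numbers is $s_{j-1}\ge m^{100d}$.

Let $U$ be the set of variables of level $j$ that are not $\gamma_j$-safe. By G2 and $(*)$,
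$$|U|\le d\,b_j\le s_i^{2/25}\qquad\text{for all }i<j.$$

*Planting.* Let $u\in U$. Then $p_w(u)>0$, so $w$ contains a run of $u$. By G1, $w$ even contains a witness for $u$, and this witness is consistent with $\kappa_u$. Hence $\kappa_u$ violates C1 and satisfies C2.

Independently for each $u\in U$, draw a witness $\tau_u$ with output $w(u)$ from the distribution in C2. As $\kappa_u\subseteq w$, every $x\in V_i$ with $i<j$ satisfies
$$\Pr[\tau_u\text{ gives $x$ a value other than }w(x)]\le1/s_i.\tag{2}$$

If two of the witnesses conflict, then one of them differs from $w$ at a variable in the domain of the other. By independence, (2), and $(*)$, the probability of a conflict is at most
$$\sum_{i<j}\frac{|U|^2\,m\,z(j-1,i)}{s_i}\ \le\ \sum_{i<j}s_i^{-19/25}\ <\ \frac12.\tag{3}$$
If there is a conflict, put $w'=w$. We will discard this outcome. Otherwise let $\tau=\bigcup_{u\in U}\tau_u$. For each $i<j$, the number of literals of level $i$ in $\tau$ is at most
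$$|U|\,m\,z(j-1,i)\le s_i^{4/25}\le b_i.\tag{4}$$

*Repairing.* We define $w'$ in increasing order of level. On $\operatorname{dom}\tau$ it equals $\tau$, and on the rest of level $0$ it equals $w$. A variable $x\notin\operatorname{dom}\tau$ of level $i\ge1$ is *disturbed* if one of the following holds.

- **D1** $x$ is $\gamma_j$-safe in $w$, but the value $w(x)$ is not $\gamma_{j-1}$-safe over the lower levels of $w'$.
- **D2** $i<j$, and $w'$ differs from $w$ on some variable of $\kappa_x$ of level below $i$.

An undisturbed variable keeps its value. A disturbed variable of level $i\ge j$ receives any $0$-safe value. A disturbed variable of level $i<j$ receives a value from Claim 3.4.

We check by induction on $i<j$ that this is possible and that $w'$ is $(j-1)$-good on the levels $0,\dots,i$. For $i=0$ this follows from (4). Let $i\ge1$. The levels below $i$ are $(j-1)$-good and hence $(i-1)$-good. By Claim 3.5, every search variable of level $i$ has a run, so Claim 3.4 applies.

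Every literal of level $i$ has a certificate in $w'$. It lies in $\tau$ for a variable in $\operatorname{dom}\tau$, it is $\kappa_x$ for an undisturbed variable $x$, and it comes from Claim 3.4 for a disturbed variable. This gives G1. A variable that is not $\gamma_{j-1}$-safe in $w'$ either lies in $\operatorname{dom}\tau$ or was not $\gamma_j$-safe in $w$. Together with (4), this gives G2.

A variable $u\in U$ is never disturbed, and $\tau_u\subseteq w'$ contains a run of $u$ with output $w(u)$. All other variables of level at least $j$ are $\gamma_j$-safe in $w$, so by D1 and the repair rule they are $\gamma_{j-1}$-safe in $w'$. Thus $w'$ is a $(j-1)$-state whenever there is no conflict.

*Bounding the changes.* Let
$$\varepsilon_i=\max_{x\in V_i}\Pr[w'(x)\ne w(x)],$$
with $\varepsilon_i=0$ if $V_i=\emptyset$. Fix $x$ of level $i\ge1$ and put $\varepsilon=\max_{h<i}\varepsilon_h$.

We first bound the probability of D1, so assume $x$ is $\gamma_j$-safe in $w$. If $w$ contains a run of $x$ with output $w(x)$, fix one such run. D1 requires a change on it, which has probability at most $m\varepsilon$.

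Otherwise $p_w(x)\le\gamma_j$. Let $Z$ be the probability, over the choice of the tree of $x$, that its path on $w$ reads a changed variable. Then $\mathbb E[Z]\le m\varepsilon$ and $p_{w'}(x)\le\gamma_j+Z$. D1 requires $Z>1/(4d)$, which by Markov's inequality has probability at most $4dm\varepsilon$.

In both cases D1 has probability at most $m^2\varepsilon$. For $i<j$, D2 has probability at most $\sum_{h<i}z(i,h)\varepsilon_h$. Together with (2) we obtain
$$\varepsilon_i\le\frac{|U|}{s_i}+\sum_{h<i}\big(z(i,h)+m^2\big)\varepsilon_h\quad(i<j),\qquad\qquad \varepsilon_i\le m^2\max_{h<i}\varepsilon_h\quad(i\ge j).$$

We show by induction that $\varepsilon_i\le s_i^{-1/2}$ for $i<j$. For $h<i$, property $(*)$ gives $z(i,h)+m^2\le2s_h^{2/25}$ and $s_h\ge s_i^{25}$. So the term for $h$ is at most $2s_h^{2/25-1/2}\le1/s_i$, and
$$\varepsilon_i\le s_i^{-23/25}+d/s_i\le s_i^{-1/2}.$$

Consequently $\varepsilon_i\le m^{2d}s_{j-1}^{-1/2}\le m^{-48d}$ on all levels. The probability that some variable of $P$ changes is therefore less than $1/2$. By (3), some outcome has neither a conflict nor a change on $P$. This proves Claim 3.6. ∎

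*The two assignments.* Let $w_0$ be $0$ on $V_0$, and define its higher levels in increasing order by Claim 3.4. For this we need every search variable to have a run when its level is reached. All values chosen up to that point are $0$-safe, so they extend to a valid empty assignment. As (a) is false, the tree of the search variable succeeds on it with probability at least $1/2$, and this depends only on the levels already chosen. Hence $w_0$ is well defined, certified, valid, and empty.

Let $P$ be the set of variables that $\mathcal D$ reads on $w_0$. Let $\sigma\subseteq w_0$ be the union of one certificate for each literal $(x,w_0(x))$ with $x\in P$. Then $\sigma$ has at most $m\,z(d,i)=b_i$ literals of level $i$.

Define $w$ to agree with $\sigma$ and to be $1$ on the rest of $V_0$. Choose its remaining values in increasing order of level by Claim 3.4. After level $e$ has been defined, the assignment is certified, and all its zeros on $V_0$ and all variables that are not $0$-safe lie in $\operatorname{dom}\sigma$. So it is $d$-good, hence $e$-good, and Claim 3.5 provides the runs needed on the next level. In the end $w$ is a $d$-state.

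Apply Claim 3.6 for $j=d,\dots,1$ with the set $P$. We obtain a $0$-state $w_1$ that agrees with $w_0$ on $P$. It is valid and dense, and $\mathcal D$ follows the same path on $w_0$ and $w_1$. This proves (b) and thus Lemma 3.3. ∎

So the construction is possible. Every step increases $n_0$, so it defines a total oracle $O$.

**Claim 3.7.** $O$ satisfies V1–V4.

*Proof.* A block receives words only from a dense assignment, which gives V1. The computation belonging to a cell queries only shorter words, and fixed words are never changed. So V2 follows from the way the lengths $n_0,\dots,n-1$ are filled and from the validity of the chosen assignments.

Consider V3. If $i$ is removed from $I$, then case (a) provides an input on which $M_i^O$ fails with probability greater than $1/2$. If there is no such input, $i$ stays active from task $i$ on. Then every search cell of index $i$ that is fixed afterwards stores a possible output, and these are all but finitely many.

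The last step of task $k$ ensures V4. ∎

**Claim 3.8.** $O$ has the three properties stated in Theorem 3.1.

*Proof.* Let $M_i$ witness $(L_0,L_1)\in\mathrm{prZPP}^O$. For $x\in L_b$, its only possible output is $b$, and it has probability at least $1/2$. By V2, $O(c(i,x,0))=b$. So one query solves the problem.

Let $M_i$ witness that a search problem is in $\mathrm{TFZPP}^O$. Then the second alternative of V3 holds, and every possible output is a solution. A deterministic machine reads a solution from the search cell, and uses a table for the finitely many exceptions.

Finally, the set $\{0^n\mid n\ge1,\ O\cap B_n\ne\emptyset\}$ is in $\mathrm{RP}^O$ by V1, and it is not in $\mathrm{QP}^O$ by V4. ∎

This proves Theorem 3.1. ∎

## 4 Identity Testing and Lower Bounds

Finite fields are given by their characteristic and an irreducible polynomial. An *instance of low-degree identity testing* consists of a number $r\ge1$ in unary, a field $\mathbb F$ with $|\mathbb F|\ge4r$, and a Boolean circuit that evaluates a polynomial $f\in\mathbb F[x_1,\dots,x_n]$ of total degree at most $r$. This covers arithmetic circuits of polynomially bounded degree over any finite field, since a small field can be replaced by an extension found by exhaustive search.

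**Theorem 4.1.** If $\mathrm{prZPP}=\mathrm{prP}$, then a deterministic polynomial-time algorithm decides for each such instance whether $f=0$. If $f\ne0$, it also finds a point where $f$ does not vanish.

*Proof.* Consider the following promise problem. We are given two instances $f_0,f_1$ with the same $r$, $\mathbb F$, and $n$. The promise is that exactly one of the polynomials is nonzero, and we have to output its index.

Fix $S\subseteq\mathbb F$ whose size is the least power of two that is at least $2r$. Choose $y\in S^n$ uniformly. Output $b$ if $f_b(y)\ne0$, and fail if both values are zero. Under the promise this never errs, and by the Schwartz–Zippel lemma [Sch80, Zip79] it succeeds with probability at least $1/2$. So the problem is in prZPP. By assumption it is solved by a deterministic polynomial-time algorithm $A$ that outputs a bit on every input. Whenever at least one of $f_0,f_1$ is nonzero, $A$ therefore names a nonzero one.

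Now let $f$ be given. Substitute $r+1$ distinct field elements for $x_1$, obtaining $g_0,\dots,g_r$. If $f\ne0$, then some $g_k$ is nonzero. Start with $g_0$, compare the current polynomial with $g_1,\dots,g_r$ in turn, and each time keep the one named by $A$. Once a nonzero polynomial has taken part, the current polynomial stays nonzero. So the survivor is nonzero if $f$ is.

Repeat this for $x_2,\dots,x_n$. After $nr$ calls to $A$, all on restrictions of the given circuit, we have a point $y$ such that $f\ne0$ implies $f(y)\ne0$. It remains to evaluate $f(y)$. ∎

The proof also applies to circuits with oracle gates. Hence $\mathsf{PIT}\wedge\neg\mathsf{RP}$ holds relative to the oracle of Theorem 3.1.

**Corollary 4.2.** If $\mathrm{prZPP}=\mathrm{prP}$, then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no division-free arithmetic circuits of polynomial size over $\mathbb Z$.

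*Proof.* We carry out the argument of [KI04] modulo small primes, so that Theorem 4.1 suffices. Assume that both conclusions are false. By homogenization [Str73], the $k\times k$ permanent has polynomial-size circuits of formal degree at most $k$. Reducing their constants gives such circuits over every prime field.

Given an $n\times n$ matrix with entries in $\{0,1\}$, a nondeterministic machine does the following for each of the first $n^2$ primes $p>4n$. It guesses polynomial-size circuits $f_1,\dots,f_n$ over $\mathbb F_p$ and checks that $f_k$ has formal degree at most $k$. Using Theorem 4.1 with $r=n$, it verifies
$$f_1=x_{11}\qquad\text{and}\qquad f_k(X)=\sum_{l=1}^k x_{1l}\,f_{k-1}(X_{1l})\quad(2\le k\le n),$$
where $X_{1l}$ is $X$ without row $1$ and column $l$. These identities hold if and only if each $f_k$ is the $k\times k$ permanent over $\mathbb F_p$. The machine then evaluates $f_n$ on the given matrix.

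The product of the primes exceeds $n!$, so Chinese remaindering yields the permanent. Some path passes all checks, and every such path obtains the correct value. As the permanent of 0-1 matrices is #P-complete [Val79], we get $\mathrm P^{\#\mathrm P}\subseteq\mathrm{NP}$.

By [IKW02], $\mathrm{NEXP}\subseteq\mathrm{P/poly}$ implies $\mathrm{NEXP}=\mathrm{MA}$. Moreover, $\mathrm{MA}\subseteq\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ by Toda's theorem [Tod91]. Hence $\mathrm{NEXP}=\mathrm{NP}$, which contradicts the nondeterministic time hierarchy theorem. ∎

## References

[BF99] H. Buhrman and L. Fortnow. One-sided versus two-sided error in probabilistic computation. *STACS*, 1999.

[BGS75] T. Baker, J. Gill, and R. Solovay. Relativizations of the P =? NP question. *SIAM J. Comput.*, 4(4), 1975.

[BI87] M. Blum and R. Impagliazzo. Generic oracles and oracle classes. *FOCS*, 1987.

[BT96] H. Buhrman and L. Torenvliet. P-selective self-reducible sets: A new characterization of P. *J. Comput. Syst. Sci.*, 53(2), 1996.

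[DG19] T. Dose and C. Glaßer. NP-completeness, proof systems, and disjoint NP-pairs. ECCC TR19-050, 2019.

[Dos19] T. Dose. An oracle separating conjectures about incompleteness in the finite domain. arXiv:1904.06175, 2019.

[FGJ+26] N. Fleming, S. Grosser, S. Jain, J. Li, H. Ren, M. Shirley, and W. Yuan. Total search problems in ZPP. *ITCS*, 2026.

[For01] L. Fortnow. Comparing notions of full derandomization. *CCC*, 2001.

[Gol11] O. Goldreich. In a world of P=BPP. In *Studies in Complexity and Cryptography*, LNCS 6650, 2011.

[IKW02] R. Impagliazzo, V. Kabanets, and A. Wigderson. In search of an easy witness: Exponential time vs. probabilistic polynomial time. *J. Comput. Syst. Sci.*, 65(4), 2002.

[Kab01] V. Kabanets. Easiness assumptions and hardness tests: Trading time for zero error. *J. Comput. Syst. Sci.*, 63(2), 2001.

[KI04] V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. *Comput. Complexity*, 13, 2004.

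[Kor22] O. Korten. Derandomization from time-space tradeoffs. *CCC*, 2022.

[LPT24] J. Li, E. Pyne, and R. Tell. Distinguishing, predicting, and certifying: The long reach of partial notions of pseudorandomness. *FOCS*, 2024.

[MV96] A. Muchnik and N. Vereshchagin. A general method to construct oracles realizing given relationships between complexity classes. *Theor. Comput. Sci.*, 157(2), 1996.

[Sch80] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM*, 27(4), 1980.

[Sel79] A. L. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. *Math. Systems Theory*, 13, 1979.

[Str73] V. Strassen. Vermeidung von Divisionen. *J. Reine Angew. Math.*, 264, 1973.

[Tod91] S. Toda. PP is as hard as the polynomial-time hierarchy. *SIAM J. Comput.*, 20(5), 1991.

[Val79] L. G. Valiant. The complexity of computing the permanent. *Theor. Comput. Sci.*, 8(2), 1979.

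[Wil16] R. Williams. Natural proofs versus derandomization. *SIAM J. Comput.*, 45(2), 2016.

[Zip79] R. Zippel. Probabilistic algorithms for sparse polynomials. *EUROSAM*, 1979.
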